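\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{a4wide}
\usepackage{amsfonts}
\usepackage{amssymb}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hspace{\stretch{1}}$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\dens}{\mathrm{dens}}

\title{Existence, Uniqueness and Isomorphism for a Jump Equation: Invariant Determinantal Processes are Poisson Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On $\mathbb{R}^d$, a determinantal point process with a translation invariant kernel is known to be isomorphic, as a dynamical system, to a Poisson process. That result rests on amenability. On the hyperbolic plane it was not known whether such a process is even an equivariant function of a Poisson process.

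In this article, the points of the process are counted in a random order, and the count is described by a jump equation driven by a Poisson random measure. We prove pathwise existence and uniqueness for this equation on every homogeneous space, with compact stabilizers, of a unimodular group. This gives an equivariant factor map. We then obtain an isomorphism when the space is a connected non-compact Riemannian manifold, or is the group itself and is neither discrete nor compact. In particular, the zero set of the hyperbolic Gaussian analytic function is isomorphic to a Poisson process.
\end{abstract}

\section*{Introduction}

Determinantal point processes were introduced by Macchi \cite{Mac} to describe the positions of free fermions. Suppose that such a process $X$ lives on a space $E$ and that a group $G$ acting on $E$ preserves its law. Then $X$ is a measure preserving dynamical system, and it can be compared with pure noise at two levels.
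\begin{itemize}
\item The \textit{factor problem}: is $X$ an equivariant measurable function of a (possibly marked) Poisson process?
\item The \textit{isomorphism problem}: can this function be chosen invertible?
\end{itemize}
For amenable groups, the theory of Ornstein and Weiss \cite{OW} essentially reduces the second problem to the first. For non-amenable groups there is no such reduction, since a factor of a Bernoulli shift need not be a Bernoulli shift \cite{Popa}.

On discrete spaces, where Bernoulli shifts take the place of Poisson processes, the isomorphism was proved for $\mathbb{Z}^d$ by Lyons and Steif \cite{LS} (see also \cite{ST}) and for amenable groups by Lyons and Thom \cite{LT}. The latter left the factor problem open for other groups. It was solved for all countable groups in the recent preprint \cite{OAI}. On continuous spaces, the best result we know is that of Osada \cite{Osa}, who obtains the isomorphism for translation invariant kernels on $\mathbb{R}^d$. To our knowledge, both problems were open on non-amenable continuous spaces. The basic example is the zero set of $\sum_n \zeta_n z^n$ in the unit disc, where the $\zeta_n$ are independent standard complex Gaussian variables. Peres and Vir\'ag \cite{PV} showed that this set is determinantal and invariant under the hyperbolic isometries.

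We solve both problems for invariant Hermitian kernels, without amenability. The factor problem is solved for every unimodular group $G$ acting transitively with compact stabilizers (Theorem \ref{factor}). This contains the determinantal result of \cite{OAI} for a countable group acting on itself. The isomorphism problem is solved when $E$ is a connected non-compact Riemannian manifold, and when $E=G$ is neither discrete nor compact (Theorem \ref{iso}).
\bigskip

The method comes from the theory of quantum trajectories. Give each point of $X$ an independent uniform time in $[0,1]$, and let $X_t$ be the set of points seen up to time $t$. One may think of $X_t$ as the record of detectors which absorb a Fermi gas. Its intensity $\lambda$ depends on the record itself. Pellegrini \cite{Pel} gave a meaning to the jump Belavkin equation by keeping the points of a Poisson measure $N$ which lie under the graph of the intensity. He then compared trajectories driven by the same $N$ through their first moments and the Gronwall lemma. We apply these two ideas to
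\begin{equation}\label{intro}
X_t(A)=\int_0^t\int_A\int_0^\infty\mathbf{1}_{u\leq\lambda_s(x|X_{s-})}\,N(dx,ds,du),\qquad A\subset E.
\end{equation}
This embedding also appears in \cite{BM} and, for spatial processes, in \cite{GK}. The use of a filtering equation to produce a factor map goes back to Nam, Sly and Zhang \cite{NSZ}, who work with Brownian noise on a tree.

Equation (\ref{intro}) cannot be solved one jump after another as in \cite{Pel}. Every time interval contains infinitely many jumps, each jump affects the intensity everywhere, and we assume no decay of the kernel. The Lipschitz condition is replaced by a count of dimensions. The intensity is the squared distance from a vector to a subspace, and one more point adds at most one dimension to the subspace. The mass transport principle turns this remark into a bound on first moments.

The solution of (\ref{intro}) gives more than a factor map. It shows that $X$, together with independent noise, is isomorphic to $N$. To remove the noise, we show that it can be read, asymptotically, in the small scale digits of the distances between points of $X$. We conclude with a Baire category argument on joinings, in the manner of Burton and Rothstein \cite{BR}. Extracting randomness from the positions of points is a device used for Poisson processes in \cite{HLS,SW,Wil}.
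\bigskip

The article has three sections.

In Section 1, we define invariant kernels and compute the stochastic intensity of the counting process.

In Section 2, we give the probabilistic setting of equation (\ref{intro}) and prove existence and uniqueness. This solves the factor problem.

In Section 3, we approximate the auxiliary noise by functions of $X$ and prove the isomorphism theorem.

\section{Determinantal processes: a counting process}

\subsection{Invariant kernels}

Throughout, $G$ is a unimodular, locally compact, second countable group and $G_o$ is a compact subgroup. The space $E=G/G_o$ has a base point $o$ and an invariant Radon measure $m$. We fix increasing compact sets $\Lambda_n$ whose interiors cover $E$. A \textit{configuration} is a locally finite counting measure, which we identify with its set of points. Configurations form a Polish space for the vague topology.

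\begin{df}
A system is a standard Borel space with a Borel action of $G$ and an invariant probability measure. A factor map between two systems is a measure preserving Borel map which is defined and equivariant on an invariant Borel set of full measure. It is an isomorphism if it has an inverse of the same kind.
\end{df}

We use the same letter for an invariant random object and for the system given by its law. Scalar products are linear on the right, and $kk^\star$ denotes the operator $v\mapsto\langle k,v\rangle k$.

\begin{df}\label{kernel}
An invariant kernel is a function $K(x,y)=\langle k_x,k_y\rangle$, where $x\mapsto k_x$ is a non-zero Borel map from $E$ to a separable complex Hilbert space $\Hi$, such that
\begin{enumerate}
\item $\int_E|\langle k_x,v\rangle|^2\,m(dx)\leq\Vert v\Vert^2$ for all $v\in\Hi$;
\item for each $g\in G$, there is a unitary or antiunitary operator $U_g$ such that $U_gk_x=c(g,x)k_{gx}$ with $|c(g,x)|=1$, for all $x\in E$.
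\end{enumerate}
\end{df}

The diagonal $\kappa=K(x,x)>0$ is constant. The operator $S=\int k_xk_x^\star\,m(dx)$ satisfies $0\leq S\leq I$ and commutes with every $U_g$. The first condition says that $K$ is a positive contraction of $L^2(E,m)$, and this contraction is locally of trace class. Hence there is a point process $X$, unique in law, with correlation functions
$$\rho_p(x_1,\ldots,x_p)=\det\big[K(x_i,x_j)\big]_{i,j\leq p}\leq\kappa^p$$
(see \cite{Mac,Sos,Lyo}). This is the determinantal process with kernel $K$. Its law is invariant by the second condition.
\medskip

\noindent\textbf{Remark:} Take any non-zero continuous kernel of a positive contraction such that $K(gx,gy)$ equals $K(x,y)$, or its conjugate, up to a phase $\overline{c(g,x)}c(g,y)$. It satisfies Definition \ref{kernel}, with $\Hi$ its reproducing kernel space. This covers the sine kernel on $\mathbb{R}$ and the Ginibre kernel on $\mathbb{C}$. On the unit disc, with $m(dz)=(1-|z|^2)^{-2}dz$, it covers
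\begin{equation}\label{bergman}
K(z,w)=\frac{\alpha}{\pi}\,\frac{\big[(1-|z|^2)(1-|w|^2)\big]^{(\alpha+1)/2}}{(1-z\overline{w})^{\alpha+1}},\qquad\alpha>0.
\end{equation}
In these three cases $G$ is the full isometry group. The value $\alpha=1$ gives the zeros of $\sum\zeta_nz^n$ \cite{PV}, and the other integer values give zeros of determinants of matrix valued Gaussian series \cite{Kri}.

\subsection{The stochastic intensity}

For $0\leq t<1$, put $j_x^t=(I-tS)^{-1/2}k_x$. For a countable set $\xi\subset E$, let $\Hi_t(\xi)$ be the closed span of the vectors $j^t_y$, $y\in\xi$, and define
\begin{equation}\label{lambda}
\lambda_t(x|\xi)=\mathrm{dist}\big(j_x^t,\Hi_t(\xi)\big)^2.
\end{equation}
When the points of $\xi$ carry marks, only their positions enter this definition. The function $\lambda$ is Borel, as a decreasing limit over finite subsets of $\xi$. It decreases when $\xi$ grows, and $\lambda_t(gx|g\xi)=\lambda_t(x|\xi)$. We also have
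\begin{equation}\label{bounds}
\lambda_t(x|\xi)\leq\frac{\kappa}{1-t},\qquad\int_E|\langle j_x^t,v\rangle|^2\,m(dx)\leq\frac{\Vert v\Vert^2}{1-t}.
\end{equation}

Let $\hat X=\{(x,t_x):x\in X\}$, where the times $t_x$ are independent and uniform on $[0,1]$. For any set $\xi$ of points carrying times, $\xi_{t-}$ denotes the set of those whose time is smaller than $t$. In finite volume, the next formula is the ratio of determinants studied by Georgii and Yoo \cite{GY}; see also \cite{CG} for conditioning on a thinned configuration.

\begin{pr}\label{intensity}
For every Borel function $f\geq0$,
\begin{equation}\label{comp}
\Ex\sum_{(x,t)\in\hat X}f(x,t,\hat X_{t-})=\int_0^1\int_E\Ex\Big[f(x,t,\hat X_{t-})\,\lambda_t(x|\hat X_{t-})\Big]\,m(dx)\,dt.
\end{equation}
\end{pr}
\begin{pf}
Fix $t<1$ and put $S_n=\int_{\Lambda_n}k_xk_x^\star\,m(dx)$, $R_n=(I-tS_n)^{-1}$ and $R=(I-tS)^{-1}$. Define
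$$D_p(x_1,\ldots,x_p)=\sum_{q\geq0}\frac{(-t)^q}{q!}\int_{\Lambda_n^q}\rho_{p+q}(x_1,\ldots,x_p,y_1,\ldots,y_q)\,m(dy_1)\cdots m(dy_q).$$
By the Fredholm expansion, $D_p$ is the coefficient of $z_1\cdots z_p$ in $\det\big(I-tS_n+\sum_iz_ik_{x_i}k_{x_i}^\star\big)$. Factoring out $I-tS_n$, we get
$$D_p(x_1,\ldots,x_p)=\det(I-tS_n)\,\det\big[\langle k_{x_i},R_nk_{x_l}\rangle\big]_{i,l\leq p}.$$
This is a multiple of a Gram determinant. Hence $D_{p+1}(x,x_1,\ldots,x_p)$ equals $D_p(x_1,\ldots,x_p)$ times $\lambda_t^n(x|\{x_1,\ldots,x_p\})$, where
$$\lambda^n_t(x|\xi)=\min\Big\{\langle k_x-v,R_n(k_x-v)\rangle:v\in\mathrm{span}(k_y,\,y\in\xi\cap\Lambda_n)\Big\}.$$

The correlation functions of $\hat X$ with respect to $m\otimes dt$ are again the $\rho_p$. By inclusion-exclusion, $D_p$ is the density of the event that the points of $\hat X$ in $\Lambda_n\times[0,t)$ are exactly $(x_1,t_1),\ldots,(x_p,t_p)$. In the same way, $D_{p+1}$ is the density of this event together with one more point at $(x,t)$. Let $f$ be bounded, vanish unless $x\in\Lambda_l$ and $t\leq t_0<1$, and depend only on the points above $\Lambda_l$. We have shown that (\ref{comp}) holds for $f$ with $\lambda^n$ in place of $\lambda$, for all $n\geq l$.

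We now check that $\lambda_t^n(x|\xi)\to\lambda:=\lambda_t(x|\xi)$ for every configuration $\xi$. Since $R_n\leq R$, we have $\limsup\lambda_t^n\leq\lambda$. Conversely, let $b$ be the component of $j^t_x$ orthogonal to $\Hi_t(\xi)$, and let $w=R^{1/2}b$. Then $\langle w,k_y\rangle=0$ for $y\in\xi$, and $\langle w,k_x\rangle=\langle w,(I-tS)w\rangle=\lambda$. The Cauchy-Schwarz inequality gives
$$\lambda^2\leq\langle w,(I-tS_n)w\rangle\,\lambda_t^n(x|\xi).$$
The first factor tends to $\lambda$, so that $\liminf\lambda^n_t\geq\lambda$.

As $\lambda_t^n\leq\kappa/(1-t)$, dominated convergence gives (\ref{comp}) for the functions $f$ above. The general case follows by a monotone class argument.
\end{pf}

In the next section, this intensity is used to write $X$ as the solution of an equation.

\section{The jump equation}

\subsection{The driving Poisson measure}

In the rest of the article, $N$ and $W$ denote Poisson processes on $E\times[0,1]\times\mathbb{R}_+$ with intensity $m(dx)\,dt\,du$. The three coordinates are called position, time and height. The group acts on the position. Almost surely all times are distinct and smaller than $1$. The following definition is equation (\ref{intro}), read path by path.

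\begin{df}\label{solution}
For $\xi\subset N$, put
$$\Phi(\xi)=\big\{(x,t,u)\in N:u\leq\lambda_t(x|\xi_{t-})\big\}.$$
A solution of the jump equation is a subset $\xi\subset N$ such that $\Phi(\xi)=\xi$.
\end{df}

We first build $N$ from $X$, by the classical inversion of the embedding (compare \cite{BM}). Let $X^*=\{(x,t_x,a_x):x\in X\}$, where all the $t_x$ and $a_x$ are independent and uniform on $[0,1]$. Let $W$ be independent of $X^*$. Writing $\lambda_t(x)=\lambda_t(x|\hat X_{t-})$, define
\begin{equation}\label{build}
\xi=\big\{(x,t_x,a_x\lambda_{t_x}(x)):x\in X\big\},\qquad N=\xi\cup\big\{(x,t,u+\lambda_t(x)):(x,t,u)\in W\big\}.
\end{equation}

\begin{pr}\label{weak}
The process $N$ defined by $(\ref{build})$ is a Poisson process with intensity $m(dx)\,dt\,du$. Almost surely $\xi$ is a solution of the jump equation, and $\lambda_{t_x}(x)>0$ for all $x\in X$.
\end{pr}
\begin{pf}
Consider the filtration generated by the points of $X^*$ and $W$ up to time $t$, and let $f(x,t,u)\geq0$ be predictable. The marks $a_x$ and the process $W$ are independent of $\hat X$. Hence Proposition \ref{intensity} gives
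$$\Ex\sum_{\xi}f=\Ex\int_0^1\int_E\int_0^{\lambda_t(x)}f(x,t,u)\,du\,m(dx)\,dt.$$
The compensation formula for $W$ gives the same expression for $\Ex\sum_{N\setminus\xi}f$, with $u$ ranging over $(\lambda_t(x),\infty)$. The compensator of $N$ is therefore $m(dx)\,dt\,du$. An integer valued random measure whose compensator is deterministic and continuous in time is a Poisson measure \cite[Theorem II.4.8]{JS}.

By construction, the points of $N$ under the graph of $\lambda$ are those of $\xi$. The last assertion is (\ref{comp}) applied to the indicator of $\{\lambda=0\}$.
\end{pf}

It remains to show that $\xi$ is a function of $N$.

\subsection{Existence and uniqueness}

For an invariant random set $D$ of marked points, let $\dens(D)$ be the mean number of its points per unit volume of $E$. The following lemma replaces the Lipschitz property. It is a count of von Neumann dimensions, in the spirit of \cite{Gab}, combined with the mass transport principle of \cite{BS}.

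\begin{lem}\label{dimension}
Let $t<1$ and $\Pi=\{(x,s,u)\in N:u\leq\kappa/(1-t)\}$. Let $\xi\subset\eta\subset\Pi$ be equivariant Borel functions of $N$. Then, for all $x\in E$,
$$\Ex\big[\lambda_t(x|\xi)-\lambda_t(x|\eta)\big]\leq\frac{\dens(\eta\setminus\xi)}{1-t}.$$
\end{lem}
\begin{pf}
Put $D=\eta\setminus\xi$. For $z\in D$, let $x_z$ be its position and $j_z=j^t_{x_z}$. We first attach to each $z\in D$ a vector $b_z$ such that
\begin{equation}\label{frame}
\Vert b_z\Vert\leq1,\qquad\lambda_t(x|\xi)-\lambda_t(x|\eta)=\sum_{z\in D}|\langle b_z,j_x^t\rangle|^2\quad\textrm{for all }x\in E.
\end{equation}

Consider the operator $Av=(\langle j_z,v\rangle)_{z\in D}$ from $\Hi$ to $\ell^2(D)$, on its maximal domain. It is closed. The positions of $\Pi$ form a Poisson process of finite density, so (\ref{bounds}) gives $\Ex\sum_{z\in D}|\langle j_z,v\rangle|^2<\infty$ for each $v$. Hence $A$ is almost surely densely defined. Its kernel is $\Hi_t(D)^\perp$. If $A=V|A|$ is its polar decomposition, the contraction $V^\star$ thus maps $\ell^2(D)$ onto $\Hi_t(D)$.

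Let $P$ be the orthogonal projector on $\Hi_t(\xi)^\perp$, and let $B=PV^\star$. The closure of the range of $B$ is $\Hi_t(\eta)\ominus\Hi_t(\xi)$. If $B=T|B|$ is the polar decomposition of $B$, then $TT^\star$ is the projector on this space. The difference in (\ref{frame}) is therefore $\Vert T^\star j^t_x\Vert^2$. So (\ref{frame}) holds with $b_z=Te_z$, where $(e_z)$ is the canonical basis of $\ell^2(D)$.

These vectors are measurable functions of $N$. Indeed, by monotone convergence of quadratic forms,
$$V^\star e_z=\lim_{\varepsilon\to0}\lim_{n\to\infty}\Big(\varepsilon+\sum_{z'\in D,\ x_{z'}\in\Lambda_n}j_{z'}j_{z'}^\star\Big)^{-1/2}j_z,$$
and $T$ is the strong limit of $B(\varepsilon+B^\star B)^{-1/2}$. Replacing $N$ by $gN$ conjugates $A$ and $B$ by $U_g$ and by a diagonal map of phases, composed with complex conjugation if $U_g$ is antiunitary. Since polar decompositions are unique, $b_{gz}$ equals $U_gb_z$ up to a phase. The measure
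$$\mu(dx,dy)=\Ex\sum_{z\in D}|\langle b_z,j^t_x\rangle|^2\,m(dx)\,\delta_{x_z}(dy)$$
is therefore invariant under the diagonal action of $G$.

By (\ref{frame}), the first marginal of $\mu$ is $m$ times the left-hand side of the lemma, which does not depend on $x$. By (\ref{bounds}), the second marginal is at most $m$ times the right-hand side. Choose a continuous function $\chi\geq0$ with compact support such that $\int_G\chi(g^{-1}x)\,dg=1$ for all $x$. Unimodularity gives $\int_G\chi(gx)\,dg=1$ as well. Then
$$\int\chi(x)\,d\mu=\int_G\int\chi(x)\chi(g^{-1}y)\,d\mu\,dg=\int_G\int\chi(gx)\chi(y)\,d\mu\,dg=\int\chi(y)\,d\mu,$$
and the lemma follows.
\end{pf}

We can now solve the factor problem. The proof encloses every solution between alternating iterates, as in the exact simulation of repulsive systems \cite{HN}.

\begin{thm}\label{factor}
Let $K$ be an invariant kernel on $E=G/G_o$. Almost surely, the jump equation has exactly one solution $F(N)$. The map $F$ is Borel and equivariant, and the positions of $F(N)$ form the determinantal process $X$ with kernel $K$.

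Furthermore, formula $(\ref{build})$ defines an isomorphism from $X^*\times W$ onto $N$.
\end{thm}
\begin{pf}
Put $\xi^0=\emptyset$ and $\xi^{k+1}=\Phi(\xi^k)$. These sets are equivariant Borel functions of $N$, and $\xi^k_{t-}$ depends only on $N_{t-}$. The map $\Phi$ reverses inclusions. Hence
$$\xi^0\subset\xi^2\subset\xi^4\subset\cdots\subset\xi^3\subset\xi^1,$$
and, by induction, every solution lies between $\xi^k$ and $\xi^{k+1}$ for all $k$.

Let $\delta_k(t)=\dens(\xi^k_{t-}\bigtriangleup\xi^{k+1}_{t-})$ and $\ell(t)=-\ln(1-t)$. By (\ref{bounds}), we have $\delta_0(t)\leq\kappa\ell(t)$. A point $(x,s,u)$ of $N$ belongs to $\xi^{k+1}\bigtriangleup\xi^{k+2}$ exactly when $u$ lies between $\lambda_s(x|\xi^k_{s-})$ and $\lambda_s(x|\xi^{k+1}_{s-})$. The sets $\xi^k_{s-}$ and $\xi^{k+1}_{s-}$ are nested, and their heights are at most $\kappa/(1-s)$. The compensation formula and Lemma \ref{dimension} give
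$$\delta_{k+1}(t)=\int_0^t\Ex\big|\lambda_s(o|\xi^k_{s-})-\lambda_s(o|\xi^{k+1}_{s-})\big|\,ds\leq\int_0^t\frac{\delta_k(s)}{1-s}\,ds.$$
Consequently
$$\delta_k(t)\leq\kappa\,\frac{\ell(t)^{k+1}}{(k+1)!}\longrightarrow0\qquad\textrm{for all }t<1.$$
The sets $F(N):=\bigcup_k\xi^{2k}$ and $\bigcap_k\xi^{2k+1}$ are thus almost surely equal, and no set other than $F(N)$ can be a solution.

Now realize $N$ by (\ref{build}). By Proposition \ref{weak}, the set $\xi$ is a solution, so $\xi=F(N)$ almost surely. This proves existence and identifies the law. Finally, $F(N)$ determines $\hat X$, and hence the function $\lambda_t(x)$. We recover $a_x$ by dividing the heights in $F(N)$ by $\lambda$, and we recover $W$ by subtracting $\lambda$ from the other heights. All these operations are equivariant.
\end{pf}

The last assertion of this theorem is the starting point of the next section.

\section{Approximation and isomorphism theorems}

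From now on, we assume that one of the following two situations holds.
\begin{itemize}
\item[(R)] $E$ is a connected non-compact Riemannian manifold with distance $d$ and volume $m$, and $G$ is a closed, transitive, unimodular group of isometries.
\item[(G)] $E=G$ is neither discrete nor compact. In this case $d$ is a proper left invariant metric defining the topology \cite{Str}.
\end{itemize}
In both cases $m$ is infinite and has no atoms. The proof of the isomorphism has three steps.
\begin{itemize}
\item We show that independent marks can be absorbed in a Poisson process.
\item We show that, after a small perturbation of $X$, an independent Poisson process can be read almost entirely from $X$.
\item We pass to the limit by a category argument.
\end{itemize}

\subsection{Markers and split extensions}

We need a symmetric invariant Borel function $r$ on $E\times E$, with $d/2\leq r\leq2d$, such that
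\begin{equation}\label{ac}
\textrm{the image of }m\textrm{ under }r(o,\cdot)\textrm{ is absolutely continuous.}
\end{equation}
In case (R), we take $r=d$, and (\ref{ac}) follows from the coarea formula.

In case (G), choose a Borel injection $\iota:G\to[0,1]$. The function $\min(\iota(g),\iota(g^{-1}))$ is at most two-to-one, so its distribution under $m$ has no atoms. On each annulus $\{2^k\leq d(o,g)<2^{k+1}\}$, $k\in\mathbb{Z}$, compose it with its normalized distribution function and then with an affine map. This gives a function $\psi(g)=\psi(g^{-1})$ which is uniformly distributed on $[2^k,2^{k+1}]$. Put $\psi=2^k$ on annuli of measure zero and $\psi(o)=0$, and take $r(x,y)=\psi(x^{-1}y)$.

The word ``nearest'' will always refer to $r$. An invariant point process on $E$ is called \textit{regular} if it is almost surely infinite and if its correlation functions satisfy $\rho_p\leq\beta^p$ for some constant $\beta$.

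\begin{lem}\label{markers}
Let $X$ be regular. The following hold on an invariant Borel set of full measure.
\begin{enumerate}
\item Distinct pairs of points of $X$ have distinct values of $r$.
\item Some two points of $X$ are nearest neighbours of each other.
\item There are elements $g_x=g_x(X)\in G$, $x\in X$, depending on $(x,X)$ in a Borel way, such that $g_xo=x$ and $g_{hx}(hX)=hg_x(X)$ for all $h\in G$.
\end{enumerate}
\end{lem}
\begin{pf}
The first point follows from (\ref{ac}) and the existence of $\rho_3$ and $\rho_4$.

For the second point, we use descending chains as in \cite{HM}. The mean number of sequences of distinct points of $X$ with $x_0\in\Lambda_n$ and $L\geq r(x_0,x_1)>\cdots>r(x_{p-1},x_p)$ is at most
$$\beta^{p+1}\,m(\Lambda_n)\,m\{r(o,\cdot)\leq L\}^p/p!\,,$$
which tends to zero with $p$. So there is no infinite chain of this kind. Moving repeatedly to the nearest neighbour must therefore end in a mutual pair.

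In case (G), the third point holds with $g_x=x$. In case (R), we first show that $X$ has trivial stabilizer. By the first point, an isometry preserving $X$ preserves each pair, so it fixes each point of $X$. Closed subgroups of a compact Lie group satisfy the descending chain condition. Hence the stabilizer of $X$ is the pointwise stabilizer of finitely many points $x_1,\ldots,x_p$ of $X$, and it fixes some further point $x_{p+1}$ of $X$. The fixed set of a non-trivial isometry has measure zero. By Fubini's theorem, the tuples for which the stabilizer of $(x_1,\ldots,x_p)$ is non-trivial and fixes $x_{p+1}$ form a null set. Almost surely $X$ contains no such tuple, so its stabilizer is trivial.

The continuous action of the compact group $G_o$ on configurations has a Borel transversal \cite[Theorem 12.16]{Kec}. We let $g_x$ be the unique $g$ such that $go=x$ and $g^{-1}X$ belongs to this transversal.
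\end{pf}

In each pair of mutual nearest neighbours, call \textit{marker} the point whose second nearest neighbour is closer, and call the other point its \textit{partner}. The \textit{cell} $C_x$ of a marker $x$ is the set of points of $E$ whose nearest marker is $x$. Ties go to the marker which is closest to its own partner. The cells form an equivariant partition of $E$. The cell $C_x$ contains a neighbourhood of $x$, and it contains the partner of $x$.

\begin{df}
A factor map $\pi:\Omega\to Z$ is split if there is an isomorphism from $\Omega\times W$ onto $Z\times W$ whose first component is $\pi$.
\end{df}

Isomorphisms are split, and a composition of split maps is split. If $\pi$ is split, so is $\pi\times\mathrm{id}:\Omega\times W\to Z\times W$. Interlacing the unit intervals of the height axis gives an isomorphism between $W\times W$ and $W$. Hence the projection $Z\times W\to Z$ is split.

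Let $Z$ be a system having a regular point process as a factor, and use the markers and cells of this process. A \textit{cellular extension} of $Z$ is a system $(Z,\omega)$ of the following kind. The family $\omega=(\omega_x)$ is indexed by the markers and takes values in a standard Borel space. Given $Z$, the $\omega_x$ are independent with laws $\nu(g_x^{-1}Z)$, where $\nu$ is a Borel kernel. The group acts by $(h\omega)_{hx}=\omega_x$.

For example, take a configuration which is an equivariant function of $Z$, and give its points independent marks with equivariant laws. This is a cellular extension: $\omega_x$ is the image under $g_x^{-1}$ of the marked points lying above $C_x$.

\begin{lem}\label{cellular}
For a cellular extension, the map $(Z,\omega)\mapsto Z$ is split.
\end{lem}
\begin{pf}
Put $Z_x=g_x^{-1}Z$, and let $w_x$ be the image under $g_x^{-1}$ of the part of $W$ above $C_x$. Given $Z$, the pairs $(\omega_x,w_x)$ are independent, with laws $\nu(Z_x)\otimes\mathcal{P}(Z_x)$. Here $\mathcal{P}(z)$ is the Poisson law above the cell of $o$ in $z$. This cell has positive volume, so neither $\mathcal{P}(z)$ nor $\nu(z)\otimes\mathcal{P}(z)$ has atoms.

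Embed both underlying spaces in $[0,1]$ and use distribution functions. This gives maps $\Theta_z$, jointly Borel in $z$, which send $\nu(z)\otimes\mathcal{P}(z)$ to $\mathcal{P}(z)$ and have jointly Borel inverses modulo null sets. Put
$$W'=\bigcup_xg_x\,\Theta_{Z_x}(\omega_x,w_x).$$
Given $Z$, this is a Poisson process with the law of $W$. The map $(Z,\omega,W)\mapsto(Z,W')$ is equivariant, and it is inverted cell by cell.
\end{pf}

\subsection{Approximation of the noise by a function of the process}

We use the metric $\sum_i2^{-i}\min(1,|\xi(f_i)-\eta(f_i)|)$ on configurations, where $(f_i)$ is a sequence of continuous functions with compact support defining the vague topology. The next lemma allows us to ignore the discontinuities of $F$.

\begin{lem}\label{lusin}
Let $A_n$ and $B_n$ be random configurations whose distance tends to zero in probability. Suppose that the law of $A_n$ does not depend on $n$, and let $f$ be a bounded Borel function.
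\begin{enumerate}
\item If $B_n$ has the same law as $A_n$, then $f(A_n)-f(B_n)\to0$ in $L^2$.
\item If $B_n$ is measurable for a $\sigma$-field $\mathcal{G}_n$, then $f(A_n)-\Ex[f(A_n)|\mathcal{G}_n]\to0$ in $L^2$.
\end{enumerate}
\end{lem}
\begin{pf}
Both statements are clear when $f$ is bounded and Lipschitz. Such functions are dense in the $L^2$ space of the law of $A_n$.
\end{pf}

\begin{pr}\label{absorb}
Let $F(N)\subset N$ be an equivariant Borel function of $N$ whose positions form a regular process $X$. Suppose that $N\mapsto X$ is split. Then there are systems $\Omega_n$ with two split factor maps
$$X:\Omega_n\to X,\qquad(X_n,W_n):\Omega_n\to X\times W,$$
such that, for all bounded Borel functions $f$ and $h$,
\begin{equation}\label{approx}
\Ex|f(X_n)-f(X)|^2\to0,\qquad\Ex\big|h(W_n)-\Ex[h(W_n)|X]\big|^2\to0.
\end{equation}
\end{pr}
\begin{pf}
\textit{Step 1: a small displacement.} Move each point of $N$, independently, to a uniform position in the $d$-ball of radius $1/n$ around it, keeping its time and its height. Call the result $N^n$, and let $\Omega_n$ be the system formed by $N$ with these displacements. All balls of radius $1/n$ have the same volume, so the situation is symmetric. That is, $N^n$ has the law of $N$ and, given $N^n$, the original positions are independent and uniform in the balls around the new ones.

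Let $X$ and $X_n$ be the sets of positions of $F(N)$ and $F(N^n)$. The system $\Omega_n$ is a cellular extension of $N$, so $\Omega_n\to N\to X$ is split. The distance between $N^n$ and $N$ tends to zero in probability. Lemma \ref{lusin} then gives the first limit in (\ref{approx}).
\smallskip

\textit{Step 2: construction of $W_n$.} In this step the markers, the cells and the $g_x$ are those of $X_n$. The system $\Omega_n$ is also a cellular extension $(N^n,\omega)$ of $N^n$, where $\omega_x$ records the original positions of the points of $N^n$ above $C_x$.

Let $x$ be a marker with partner $y$, and let $x'$ and $y'$ be their original positions. For $L>0$, let $\varphi_x$ be the fractional part of $L\,r(x',y')$, and let $Q_x$ be its distribution function given $N^n$. By (\ref{ac}), the conditional law of $r(x',y')$ has a density. Hence $Q_x$ is continuous and, by the Riemann-Lebesgue lemma, $Q_x(s)\to s$ uniformly on $[0,1]$ as $L\to\infty$. Put $D_x=Q_x(\varphi_x)$. We choose $L=L_n$ so large that, with probability at least $1-1/n$,
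\begin{equation}\label{digits}
|D_x-\varphi_x|\leq1/n\quad\textrm{for all markers }x\textrm{ with }d(o,x)\leq n.
\end{equation}
Both $x$ and $y$ lie in $C_x$, so $D_x$ is a function of $g_x^{-1}N^n$ and $\omega_x$. Given $N^n$, the $D_x$ are therefore independent and uniform on $[0,1]$.

Fix a Borel map $\Psi$ sending Lebesgue measure on $[0,1]$ to the law of $W$. Define $W_n$ to be equal to $g_x\Psi(D_x)$ above $C_x$, for each marker $x$. Given $N^n$, it has the law of $W$, so it is independent of $N^n$.

Given $(N^n,W_n)$, the $\omega_x$ remain independent, each being conditioned on the part of $W_n$ above its own cell. By disintegration, the conditional law of $\omega_x$ is a Borel function of $g_x^{-1}(N^n,W_n)$. Thus $\Omega_n$ is a cellular extension of $(N^n,W_n)$. Both maps in $\Omega_n\to(N^n,W_n)\to(X_n,W_n)$ are split, and so is their composition.
\smallskip

\textit{Step 3: the displacement preserves the markers.} Number the points of $N$ as $z_1(N),z_2(N),\ldots$ by increasing values of $d(o,x)+u$. These values are distinct and tend to infinity, and the displacement changes each of them by at most $1/n$. So, for fixed $i$, the point $z_i(N^n)$ is the displacement of $z_i(N)$ with probability tending to one.

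Put $\sigma_i(N)=-1$ if $z_i\notin F(N)$, put $\sigma_i(N)=l$ if $z_i$ is a marker with partner $z_l$, and put $\sigma_i(N)=0$ otherwise. Lemma \ref{lusin}, applied to the indicators of the values of $\sigma_i$, shows that $\sigma_i(N^n)=\sigma_i(N)$ with probability tending to one.

Let $\Lambda\subset E$ be compact. The points of $F(N)$ within distance $1$ of $\Lambda$, together with their partners, form a finite set. Their indices are thus bounded by a constant with probability as close to one as we wish. The same holds for $N^n$, with the same constant. We conclude that the following holds with probability tending to one. Among the points which lie in $\Lambda$ before or after the displacement, the displacement matches $X$ with $X_n$, matches markers with markers, and carries the partner of each marker to the partner of its image.
\smallskip

\textit{Step 4: conclusion.} Define two configurations in $E\times[0,1]$. The first one, $A_n$, is $X_n$ with the mark $D_x$ at each marker and the mark $0$ elsewhere. The second one, $B_n$, is $X$ with the fractional part of $L_n\,r(x,y)$ at each marker $x$ with partner $y$, and the mark $0$ elsewhere.

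The law of $A_n$ does not depend on $n$, and $B_n$ is a function of $X$. By Step 3 and (\ref{digits}), the distance between $A_n$ and $B_n$ tends to zero in probability. Finally, $W_n$ is a Borel function of $A_n$, and this function does not depend on $n$. The second part of Lemma \ref{lusin} gives the second limit in (\ref{approx}).
\end{pf}

\subsection{Isomorphism with the Poisson process}

We can now state the main result.

\begin{thm}\label{iso}
Assume (R) or (G). Let $X$ be the determinantal process of an invariant kernel on $E$, and let $Y$ be the Poisson process on $E$ with intensity $\gamma m$, for any $\gamma>0$. Then the systems $X$ and $Y$ are isomorphic.
\end{thm}
\begin{pf}
We first check that Proposition \ref{absorb} applies to both processes. The number of points of $X$ in $\Lambda_n$ has mean $\kappa m(\Lambda_n)\to\infty$, and its variance is at most its mean. So $X$ is almost surely infinite, and it is regular. By Theorem \ref{factor}, the map $N\mapsto X$ is the composition of an isomorphism $N\to X^*\times W$, of the projection on $X^*$, and of the map $X^*\to X$. The last one comes from a cellular extension, so $N\mapsto X$ is split.

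The process $Y$ is regular, and it is the set of positions of $\{(x,t,u)\in N:u\leq\gamma\}$. The times and heights of these points are independent marks. The other points, moved down by $\gamma$, form an independent copy of $W$. So $N\mapsto Y$ is split as well.

Let $\mathcal{J}$ be the set of the joint laws of $(X,Y)$ which arise from a system $\Omega$ with two split maps $\Omega\to X$ and $\Omega\to Y$. Taking $\Omega=N$ shows that $\mathcal{J}$ is not empty. Its weak closure $\overline{\mathcal{J}}$ is a compact metrizable set of invariant couplings of $X$ and $Y$. For a bounded continuous function $f$ and $\varepsilon>0$, let $O(f,\varepsilon)$ be the set of the $\pi\in\overline{\mathcal{J}}$ such that
$$\int|f(Y)-h(X)|^2\,d\pi<\varepsilon$$
for some bounded Borel function $h$. The function $h$ can be taken continuous, so this set is open.

Let us show that it is dense. Take $\pi\in\mathcal{J}$, arising from $\Omega$. Using the isomorphism between $\Omega\times W$ and $X\times W$, we see that $\pi$ is the law of $(X,\Xi(X,W))$ for a split map $\Xi:X\times W\to Y$. On the system $\Omega_n$ of Proposition \ref{absorb}, put $Y_n=\Xi(X_n,W_n)$. Both $X$ and $Y_n$ are split maps on $\Omega_n$, so the law $\pi_n$ of $(X,Y_n)$ belongs to $\mathcal{J}$. The pair $(X_n,Y_n)$ has law $\pi$, and the first limit in (\ref{approx}) shows that $\pi_n\to\pi$.

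Next, approximate $f\circ\Xi$ in $L^2(X\times W)$ by a finite sum $\sum_if_i(X)h_i(W)$ of products of bounded functions. The law of $(X_n,W_n)$ does not depend on $n$, so $\sum_if_i(X_n)h_i(W_n)$ approximates $f(Y_n)$ with the same error for every $n$. By (\ref{approx}),
$$\sum_if_i(X_n)h_i(W_n)-\sum_if_i(X)\,\Ex[h_i(W_n)|X]\longrightarrow0\quad\textrm{in }L^2.$$
The second sum is a bounded function of $X$. Hence $\pi_n\in O(f,\varepsilon)$ for large $n$, and $O(f,\varepsilon)$ is dense.

Exchanging the roles of $X$ and $Y$ gives a second family of dense open sets $O'(f,\varepsilon)$. Let $f$ range over a countable family which separates configurations, and let $\varepsilon$ range over the numbers $1/k$. By Baire's theorem, some $\pi\in\overline{\mathcal{J}}$ belongs to all the sets $O(f,\varepsilon)$ and $O'(f,\varepsilon)$. Under $\pi$, we have $Y=\phi(X)$ and $X=\phi'(Y)$ almost surely, for some Borel maps $\phi$ and $\phi'$.

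Since $\pi$ is invariant, these maps commute almost everywhere with each $g\in G$. Such a map agrees almost everywhere with one which is equivariant on an invariant Borel set of full measure \cite[Proposition B.5]{Zim}. Thus $\phi$ is an isomorphism.
\end{pf}

\noindent\textbf{Remark:} All the processes (\ref{bergman}), and in particular the zeros of $\sum\zeta_nz^n$, are therefore isomorphic to one another and to the Poisson process, under the full isometry group of the hyperbolic plane. The same holds for the Ginibre process under the isometries of the Euclidean plane. For the isomorphism of Poisson processes of different intensities, which the theorem contains, see \cite{OW,SW,Wil}.
\medskip

\noindent\textbf{Remark:} Unimodularity is needed in Lemma \ref{dimension}, and the non-unimodular case is not treated here. The isomorphism of Theorem \ref{iso} is not explicit, and we do not claim that it is finitary.

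\end{document}
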